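# Octic, sixteenth and higher power residues and binary quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $q$ and a prime $p=c^2+d^2=x^2+qy^2$, Z.-H. Sun expressed $q^{[p/8]}\pmod p$ through $c,d,x,y$ under a coprimality condition. We prove such a law for every power $n\ge 4$ of $2$ and every odd $q$, without that condition. It gives $q^{[p/(2n)]}$ modulo a prime factor $C+Di$ of $p$ in $\mathbb Z[\zeta_n]$ from an equation $C^2+D^2=X^2+qY^2$ over the real cyclotomic field. The case $n=4$ settles Sun's conjecture that his condition is superfluous. For primes $q\equiv\pm1\pmod 8$ we also determine $q^{[p/16]}\pmod p$ from four representations of $p$ by binary quadratic forms over $\mathbb Z$.

## 1. Introduction

Throughout, $n\ge4$ is a power of $2$, $\zeta=e^{2\pi i/n}$, $\sqrt\zeta=e^{\pi i/n}$, $K=\mathbb Q(\zeta)$ and $F=\mathbb Q(\zeta+\zeta^{-1})$. We write $[\cdot]$ for the integer part, and $(\frac2a)=(-1)^{(a^2-1)/8}$ for odd $a$. The integer $q$ is odd, and
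$$q^*=(-1)^{\frac{q-1}2}q,\qquad \kappa=\frac{q^{n/2}-1}{2n}\in\mathbb Z.$$

Consider a prime $p=c^2+d^2=x^2+qy^2$ with $c\equiv1\pmod4$. Hudson and Williams [HW1] related the octic character of $q=3$ to these two representations, and Sun [S1] conjectured similar results for other $q$. In [S2] (see also [S3], [S4]) he evaluated $q^{[p/8]}\pmod p$ provided that
$$(c,x+d)=1\quad\text{or}\quad (d,x+c)\text{ is a power of }2. \tag{$*$}$$
He conjectured [S2, Remark 4.1] that his reciprocity laws hold without $(*)$. Beli [B] later proved four related conjectures of Sun on quadratic units.

Beyond eighth powers, the base $2$ is treated in [A] and [HW2]. For odd bases one has Eisenstein's law [Ha], which finds $q^{(p-1)/(2n)}$ by working with $2n$-th roots of unity. There is also the sixteenth power law of Leonard and Williams [LW], which involves a quaternary form.

Our main result, Theorem 3.1, extends Sun's law from $n=4$ to all $n$. It needs nothing like $(*)$, and it includes the primes $p\equiv n+1\pmod{2n}$. Here are some consequences of the theorem and its method. The power residue symbol $\{\frac{\cdot}{q}\}_n$ and the logarithmic derivative $\lambda_n$ are defined in Section 2.

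**(1.1)** Let $n\ge8$ and $q\equiv7\pmod8$. Let $\pi\in\mathbb Z[\zeta]$ have prime norm $p\equiv1\pmod{2n}$, $p\nmid q$, and multiply $\pi$ by a power of $\zeta$ so that $\lambda_n(\pi)=0$. Suppose that $\pi\bar\pi=X^2+qY^2$ with integers $X,Y$ of $F$. Taking norms gives a representation $p=x^2+qy^2$, and
$$q^{\frac{p-1}{2n}}\equiv i^{-\frac{2xy}n}\Big\{\frac{\pi/X}{q}\Big\}_n\pmod\pi .$$

**(1.2)** Theorems 4.1–4.5 of [S2] and their corollaries hold without $(*)$.

**(1.3)** Let $q\equiv7\pmod 8$ and $p\equiv1\pmod{16}$ be primes with $p=c^2+d^2=e^2+2f^2=x^2+qy^2=u^2+2qv^2$. With the signs chosen as in Theorem 5.1,
$$q^{\frac{p-1}{16}}\equiv(-1)^{\frac y8}\Big(\frac{-ce}{f(c+d)}\Big)^m \pmod p\iff\Big(\frac{x(c+di)}{(e+f\sqrt{-2})^2}\Big)^{\frac{q+1}8}\equiv\Big(\frac{1+i}{\sqrt2}\Big)^m\pmod q.$$

The idea of applying reciprocity to the norm one quotient of the two representations appears in [B], for $n=4$ and quadratic units. There the places above $2$ are reduced to a finite verification. Here they must be evaluated for all $n$, which takes most of Section 2. Lemma 2.4 belongs to the classical explicit reciprocity laws [AH], [I], [Se], and we prove the 2-adic case that we need. The product $g(T)g(-T)$ in Lemma 2.5 is Coleman's norm operator [C].

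## 2. Basic lemmas

Let $M$ be a finite product of number fields containing $K$. For a finite place $w$ of $M$, let $(a,b)_w$ be the Hilbert symbol of order $n$, normalized so that for $w\nmid2$
$$(a,b)_w\equiv t^{\frac{Nw-1}n}\pmod w,\qquad t=(-1)^{w(a)w(b)}a^{w(b)}b^{-w(a)}.\tag{2.1}$$
Put $\hat M=M\otimes\mathbb Q_2$, and $(a,b)_M=(a,b)_{M,n}=\prod_{w\mid2}(a,b)_w$ for $a,b\in\hat M^\times$. We use the following standard facts ([N, V.3 and VI.8], [FV, IV.5]).

- The symbols are bimultiplicative, skew-symmetric, locally constant and compatible with automorphisms, and $(a,1-a)=1$.
- The square of the symbol of order $n$ is the symbol of order $n/2$.
- If $a$ lies in the smaller of two local fields containing $\zeta$, then $(a,b)$ in the larger field equals $(a,Nb)$ in the smaller.
- For $a,b\in M^\times$ one has $\prod_w(a,b)_w=1$.

For $b\in\hat K^\times$ write $N_{\hat K/\mathbb Q_2}b=2^jN_0(b)$ with $N_0(b)\in\mathbb Z_2^\times$. The product formula, density and $(\zeta,1-\zeta)_K=1$ give
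$$(\xi,b)_K=\xi^{-(N_0(b)-1)/n}\qquad(\xi^n=1).\tag{2.2}$$

**Lemma 2.1.** *Let $M_0$ be a finite product of number fields, and $a,b\in\hat M_0^\times$.*

(i) *If $M_0\supseteq F$ and $M=M_0\otimes_FK$, then $(a,b)_{M,n}=1$.*

(ii) *If $M_0\supseteq\mathbb Q(\zeta^2)$ and $M=M_0\otimes_{\mathbb Q(\zeta^2)}K$, then $(a,b)_{M,n}=(a,b)_{M_0,n/2}^{1+n/4}$.*

Proof. For $n=4$ the two statements coincide, so in (ii) let $n\ge8$. Then all infinite places involved are complex. By density and the product formula, it suffices to prove the same identities above each odd place of $M_0$.

The involution of $M/M_0$ is $\zeta\mapsto\zeta^j$, with $j=-1$ in (i) and $j=1+n/2$ in (ii). At a split place the two symbols are $\xi$ and $\xi^j$, and their product is as claimed. An inert place has norm $Q\equiv j\pmod n$, and the symbol is $t^{(Q^2-1)/n}$ with $t\in\mathbb F_Q^\times$. In (i) this is $1$. In (ii) it is $(t^{2(Q-1)/n})^{(Q+1)/2}$, and $(Q+1)/2\equiv1+n/4\pmod{n/2}$. ∎

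Let $L=K[T]/(T^2-q)$. Write $\sqrt q$ for the class of $T$, and put $\sqrt{-q}=i\sqrt q$. If $|q|$ is a square, then $L$ is a product of two fields, and ideals refer to its maximal order. Let $\tau$ be the involution of $L/K$. A bar denotes the involution that sends $\zeta$ to $\zeta^{-1}$ and fixes $\sqrt q$. By Hilbert's Theorem 90 and Lemma 2.1(i), the formula
$$\Theta(\beta/\bar\beta)=(\sqrt q,\beta)_L$$
defines a character of the group $\{z\in\hat L: z\bar z=1\}$.

For an odd prime $\mathfrak l$ of $F$, choose the sign in $N^*\mathfrak l=\pm N\mathfrak l$ so that $N^*\mathfrak l\equiv1\pmod n$. Let $z\in K$ be prime to $\mathfrak l$ with $z\bar z\equiv1\pmod{\mathfrak l}$. There is a unique $n$-th root of unity with
$$\Big\{\frac z{\mathfrak l}\Big\}_n\equiv z^{(N^*\mathfrak l-1)/n}\pmod{\mathfrak l\,\mathbb Z[\zeta]}.$$
Indeed, for inert $\mathfrak l$ we have $z^{N\mathfrak l+1}\equiv1$. For split $\mathfrak l$, the congruence modulo one factor gives the other by conjugation and inversion. We extend the symbol multiplicatively in the denominator.

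**Lemma 2.2.** *Let $z\in L$ satisfy $z\bar z=1$ and $(z)=\mathfrak N/\bar{\mathfrak N}$, where the ideal $\mathfrak N$ is prime to $2q$. Let $z_0\in K$ be congruent to $z$ modulo every prime of $L$ dividing $q$. Then*
$$\Big(\frac{\sqrt q}{\mathfrak N}\Big)_n=\Big\{\frac{z_0}q\Big\}_n\Theta(z)^{-1}.$$

Proof. Write $z=\beta/\bar\beta$ and apply the product formula to $\sqrt q$ and $\beta$. Group the odd places according to the place $w$ of $F[\sqrt q]$ below them. Such a $w$ is unramified in $L$. By the proof of Lemma 2.1(i), its contribution is unchanged when $\beta$ is multiplied by a local bar-invariant element.

Since $(\beta)\mathfrak N^{-1}$ is bar-invariant, the places $w\nmid2q$ together contribute $(\sqrt q/\mathfrak N)_n$.

Now let $w\mid\mathfrak l\mid q$, with residue degree $f_w$ over $\mathfrak l$. If $w$ splits, we may take $\beta=(z,1)$ locally. If $w$ is inert, we may take $\beta$ to be a unit, and then $z\equiv\beta^{1-Nw}$. In both cases (2.1) shows that the contribution is the $(-w(\sqrt q))$-th power of
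$$z^{((N^*\mathfrak l)^{f_w}-1)/n}\equiv\Big\{\frac{z_0}{\mathfrak l}\Big\}_n^{f_w}.$$
As $\sum_{w\mid\mathfrak l}f_w\,w(\sqrt q)=\operatorname{ord}_{\mathfrak l}q$, the lemma follows. ∎

It remains to compute $\Theta$. Put $\omega=\sqrt q$ if $q\equiv1\pmod4$, and $\omega=\sqrt{-q}$ otherwise, so that $\omega^2=q^*$. Set
$$\vartheta=\frac{1+\omega}2,\qquad W=\mathbb Z_2[\vartheta],\qquad O=W[\zeta],\qquad\psi_n(\beta)=(\omega,\beta)_{L,n}.$$
Here $W$ is unramified of rank $2$ over $\mathbb Z_2$, and $O$ is the maximal order of $\hat L$. We also write $\psi_2$ for the quadratic symbol $(\omega,\cdot)$ on $W[1/2]$. With $N$ the norm to $W[\zeta^2,1/2]$, the facts above and Lemma 2.1(ii) give
$$\psi_n(\beta)^2=\psi_{n/2}(N\beta),\tag{2.3}$$
$$\psi_n(\beta)=\psi_{n/2}(\beta)^{1+n/4}\qquad\text{for }\beta\in W[\zeta^2]^\times.\tag{2.4}$$

**Lemma 2.3.** *The character $\psi_n$ is trivial on $1+4O$.*

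Proof. We use induction, starting at $n=2$. There the claim holds because $\omega$ is a unit and $\sqrt{1+4b}$ generates an unramified extension for $b\in W$.

Let $n\ge4$, $b\in W$ and $\xi^n=1$. If $\xi$ is not primitive, then $\psi_n$ is trivial on $\exp(4b\xi)$ and on $1+4b\xi$, by (2.4) and induction. If $\xi$ is primitive, then $N\exp(4b\xi)=1$, so $\psi_n(\exp(8b\xi))=1$ by (2.3). Thus $\psi_n$ is trivial on $1+8O$, and $h\mapsto\psi_n(1+4h)$ is an additive character of $O$. Finally, for primitive $\xi$,
$$\psi_n(1+4b\xi)=\psi_n(1+4b\xi+4b^2\xi^2)=\psi_n(1+2b\xi)^2=\psi_{n/2}(1-4b^2\xi^2)=1.\qquad∎$$

For a unit $\pi=P(\zeta)$ with $P\in\mathbb Z_2[T]$, write
$$\frac{\zeta P'(\zeta)}{P(\zeta)}=\sum_{0\le j<n/2}a_j\zeta^j\quad(a_j\in\mathbb Z_2),\qquad\lambda_n(\pi)=a_0\bmod\frac n2 .$$
Adding a multiple of $T^{n/2}+1$ to $P$ changes $P'(\zeta)$ by a multiple of $n/2$. So $\lambda_n$ is a well-defined homomorphism $\mathbb Z_2[\zeta]^\times\to\mathbb Z/\frac n2\mathbb Z$, and $\lambda_n(\zeta)=1$.

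**Lemma 2.4.** *For $a\in1+4\mathbb Z_2$ and $\pi\in\mathbb Z_2[\zeta]^\times$,*
$$(a,\pi)_K=\zeta^{\lambda_n(\pi)(a^{n/2}-1)/n},$$
*and both sides depend only on $\pi\bmod 2$.*

Proof. By continuity we may take $a\in\mathbb Z$, and then use the notation above with $q=a$. Since $W$ is unramified, each $\pi\equiv1\pmod2$ equals $\beta\beta^\tau$ for some $\beta\in1+2O$. Then $(a,\pi)_K=\psi_n(\beta^2)=1$ by Lemma 2.3.

For such $\pi$ we also have $\lambda_n(\pi)=0$. Indeed, if $P=1+2H$, then $P'/P=\sum_{j\ge1}(-1)^{j-1}\frac{2^j}j(H^j)'$. For every $G\in\mathbb Z_2[T]$, the constant coefficient of $\zeta G'(\zeta)$ is divisible by $n/2$.

Every unit modulo $2$ is represented by a polynomial over $\mathbb F_2$ prime to $T(T-1)$. It therefore suffices to treat $\pi=\prod_b(1-ab\zeta)$, where $b$ runs over the $\mathbb Q_2$-conjugates of a root of unity $\ne1$ of odd order. In $\hat K(b)$ we have $(ab\zeta,1-ab\zeta)=1$, and $b$ is an $n$-th power. Taking norms and using (2.2), we get
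$$(a,\pi)_K=(\zeta,\pi)_K^{-1}=\zeta^{(N_0(\pi)-1)/n}.$$
Squaring permutes the $b$, so $\prod_b(1+b)=\prod_b\frac{1-b^2}{1-b}=1$. Hence
$$N_0(\pi)=\prod_b(1+a^{n/2}b)\equiv1+(a^{n/2}-1)\sum_b\frac b{1+b}\pmod{n^2}.$$
On the other hand, the constant coefficient of $-t\zeta/(1-t\zeta)$ is $t^{n/2}/(1+t^{n/2})$. Thus $\lambda_n(\pi)\equiv\sum_b b/(1+b)\pmod{n/2}$, which completes the proof. ∎

**Lemma 2.5.** *We have $\psi_n(1-\zeta)=\zeta^\kappa$. If $g\in W[T]$, $g(1)\in W^\times$ and $G=gg^\tau$, then*
$$\psi_n\big(g(\sqrt\zeta)g(-\sqrt\zeta)\big)=\zeta^{\kappa\lambda_{2n}(G(\sqrt\zeta))}.$$

Proof. By (2.3) at level $2n$, the left side equals
$$\psi_{2n}(g(\sqrt\zeta))^2=(q^*,G(\sqrt\zeta))_{\mathbb Q(\sqrt\zeta),2n}.$$
Now apply Lemma 2.4 and note that $(q^n-1)/(4n)=\kappa(1+n\kappa)$.

The displayed equality also holds for $g=1-T$. In that case $G(\sqrt\zeta)=(1-\sqrt\zeta)^2$ is $\sqrt\zeta$ times a real number. So Lemmas 2.1(i) and 2.4 give $\psi_n(1-\zeta)=\zeta^\kappa$. ∎

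For $\gamma\in O$, let $\langle\gamma\rangle\in\mathbb Z_2$ be the coefficient of $i=\zeta^{n/4}$ when $\gamma$ is written in the basis $\zeta^j,\ \vartheta\zeta^j$ $(0\le j<n/2)$.

**Lemma 2.6.** *If $\gamma\in1+2O$, then $\psi_n(\gamma)=(-1)^{\langle\gamma\rangle/2}$.*

Proof. By Lemma 2.3, $h\mapsto\psi_n(1+2h)$ is an additive character of $O/2O$. So we may assume $\gamma=1+2b\xi$ with $b\in W$ and $\xi^n=1$. By (2.4), the value is $1$ if $\xi=\pm1$. Otherwise (2.4) lets us assume that $\xi$ is primitive.

Let $n\ge8$. We must show that $\psi_n(\gamma)=1$. Every element of $W$ is a square modulo $2$, so after applying an automorphism that fixes $\omega$ we may take
$$\gamma=1-2ib^2\zeta=g(\sqrt\zeta)g(-\sqrt\zeta),\qquad g=1+bT(1+T^{n/2}).$$
We have
$$\frac{\sqrt\zeta\,g'(\sqrt\zeta)}{g(\sqrt\zeta)}=\sum_{j\ge1}(-1)^{j-1}b^j(\sqrt\zeta)^{j}(1+i)^{j-1}\Big(1+i+\frac n2i\Big).$$
Only multiples $j$ of $n/2$ can contribute to the constant coefficient. Such a term is congruent to $\pm b^j2^{j/2}i^{2j/n}$ modulo $n$. If $2j/n$ is odd, this has constant coefficient $0$. If $2j/n$ is even, then $n\mid2^{j/2}$. The same holds for $g^\tau$, so Lemma 2.5 gives $\psi_n(\gamma)=1$.

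Let $n=4$. It suffices to show that $\psi_4(1+2bi)=-1$ for $b=1$ and for $b=\vartheta-1$. First, by Lemma 2.4 and (2.2),
$$\psi_4(1+2i)=(-q^*,1+2i)_K=(-1,1+2i)_K=-1.$$
Next put $t=\omega/(1+i)$, so that $1+2(\vartheta-1)i=(1-i)(1-t)$. Write $q^*=4s+1$. Then $\psi_4(1-i)=i^\kappa=i^{-s}$. Since $(t,1-t)_L=1$ and $N_{L/K}(1-t)=(2i-q^*)/(1+i)^2$,
$$\psi_4(1-t)=(1+i,\,2i-q^*)_K=\Big(\frac{1+i}{2i-q^*}\Big)_4^{-1}=i^{s+2}.$$
The last step is the supplementary law $(\frac{1+i}{a+bi})_4=i^{(a-b-b^2-1)/4}$ for primary $a+bi$ [IR, Chapter 9]. The product of the two values is $-1$. ∎

## 3. Determination of $q^{[p/(2n)]}$ using $C^2+D^2=X^2+qY^2$

**Theorem 3.1.** *Let $q$ be odd, and let $\pi=C+Di\in\mathbb Z[\zeta]$ $(C,D\in F)$ be prime to $2q$. Suppose that*
$$C^2+D^2=X^2+qY^2,$$
*where $2X,2Y$ are integers of $F$ and $X\ne-C$. Put $\rho=X+Y\sqrt{-q}$. Let $\mathfrak N$ be the ideal $(\pi,\rho)$, or any ideal of $L$ prime to $2q$ with $\mathfrak N/\bar{\mathfrak N}=(\pi/\bar\rho)$. Then*
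$$\Big(\frac{\sqrt q}{\mathfrak N}\Big)_n=\varepsilon\,\Big\{\frac{\pi/X}q\Big\}_n,$$
*where $\varepsilon$ is given as follows.*

(i) *If $q\equiv7\pmod8$, let $x+y\sqrt{-q}$ be the norm of $\rho$ from $F[\sqrt{-q}]$ to $\mathbb Q[\sqrt{-q}]$. Then $x,y\in\mathbb Z$, $n\mid2y$, and*
$$\varepsilon=i^{2y(y-x)/n}\,\zeta^{-\kappa\lambda_n(\pi)}.$$

(ii) *If $q\equiv1\pmod8$, let $r\in1+4\mathbb Z_2$ satisfy $r^2=q$. Then*
$$\varepsilon=(-1)^{(N_0(\pi+X-rYi)-1)/n}\,\zeta^{-\kappa\lambda_n(\pi)}.$$

(iii) *If $q\equiv\pm3\pmod8$, write $\pi+\rho=(1-\zeta)^mg(\zeta)$ with $g\in\mathbb Z[\vartheta][T]$ and $2\nmid g(1)$. Put*
$$G=gg^\tau,\qquad\gamma=\frac{g^\tau(\sqrt\zeta)\,g^\tau(-\sqrt\zeta)}{g(\zeta)},\qquad t=\begin{cases}(N_0(G(\zeta))-1)/n&\text{if }q\equiv3\pmod8,\\0&\text{if }q\equiv5\pmod8.\end{cases}$$
*Then*
$$\varepsilon=(-1)^{\langle\gamma\rangle/2}\,i^{-t}\,\zeta^{-\kappa(m+\lambda_{2n}(G(\sqrt\zeta)))}.$$

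The condition $X\neq-C$ can always be met by multiplying $\pi$ by a power of $i$.

Proof. The element $\rho$ is integral, $2\rho\in\mathbb Z[\zeta,\vartheta]$, and this order is maximal at $2$. Hence $\rho\in\mathbb Z[\zeta,\vartheta]$. Put $z=\pi/\bar\rho$ and $\beta=\pi+\rho$. From $\pi\bar\pi=\rho\bar\rho$ we get
$$z\bar z=1,\qquad\beta\beta^\tau=2(C+X)\pi,\qquad z=\beta/\bar\beta,\tag{3.1}$$
and also $\bar\rho\cdot(\pi,\rho)=\pi\cdot(\bar\pi,\bar\rho)$. So the ideal $(\pi,\rho)$ satisfies the condition on $\mathfrak N$. Modulo each prime dividing $q$ we have $z\equiv\pi/X$. By Lemma 2.2, it remains to show that $\varepsilon=\Theta(z)^{-1}$.

Suppose first that $q\equiv\pm1\pmod8$, and choose $r\in1+4\mathbb Z_2$ with $r^2=q^*$. The map $\omega\mapsto(r,-r)$ identifies $\hat L$ with $\hat K\times\hat K$. We denote the two components by subscripts $\pm$. Since $(r^{n/2}-1)/n\equiv\kappa\pmod n$, Lemmas 2.1(i) and 2.4 give
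$$(r,a\pi)_K=\zeta^{\kappa\lambda_n(\pi)}\qquad(a\in\hat F^\times).\tag{3.2}$$

(i) Here $\sqrt q=-i\omega$, and the bar interchanges the components. So $z=\beta'/\bar\beta'$ with $\beta'=(z_+,1)$, and (2.2) yields
$$\Theta(z)=(-ir,z_+)_K=(r,z_+)_K\;i^{(N_0(z_+)-1)/n}.\tag{3.3}$$
We have $z_+=\pi/(X-rY)$, so the first factor is given by (3.2).

The element $x+y\omega\in\mathbb Z[\vartheta]$ has norm $N\pi\equiv1\pmod4$. As $q\equiv7\pmod8$, it follows that $x$ is an odd and $y$ an even integer. Moreover $N_0(z_+)=(x+ry)/(x-ry)$, and this is $\equiv1\pmod n$. Hence $n\mid2y$ and
$$\frac{N_0(z_+)-1}n=\frac{2y}n\cdot\frac r{x-ry}\equiv\frac{2y(x-y)}n\pmod4.\tag{3.4}$$

(ii) Here $\sqrt q=\omega$, so
$$\Theta(z)=(r,\beta_+)_K(-r,\beta_-)_K=(r,\beta_+\beta_-)_K\,(-1,\beta_-)_K.\tag{3.5}$$
Since $\beta_-=\pi+X-rYi$, the claim follows from (3.1), (3.2) and (2.2).

(iii) Now $\mathbb Z[\zeta,\vartheta]/(1-\zeta)=\mathbb F_4$, so $m$ and $g$ exist. As $\tau$ acts on $\mathbb F_4$ by squaring, $g^\tau(T)g^\tau(-T)\equiv g(T^2)\pmod2$. Thus $\gamma\in1+2O$. Lemmas 2.5 and 2.6 give
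$$\psi_n(\beta)=\zeta^{\kappa m}\,\zeta^{\kappa\lambda_{2n}(G(\sqrt\zeta))}(-1)^{\langle\gamma\rangle/2}.$$
For $q\equiv5\pmod8$ this is $\Theta(z)$. For $q\equiv3\pmod8$ we have $\sqrt q=-i\omega$, which contributes the further factor $(-i,\beta)_L=(-i,\beta\beta^\tau)_K=i^t$. ∎

**Corollary 3.1.** *If $\pi$ in Theorem 3.1 has prime norm $p$, then*
$$q^{[\frac p{2n}]}\equiv\begin{cases}\varepsilon\,\big\{\frac{\pi/X}q\big\}_n\pmod\pi&\text{if }p\equiv1\pmod{2n},\\[4pt]-i\varepsilon\,\big\{\frac{\pi/X}q\big\}_n\,\frac YX\pmod\pi&\text{if }p\equiv n+1\pmod{2n}.\end{cases}$$

Proof. If $\pi$ divided one of $X,Y$, it would divide both, and $\pi^2$ would divide $\pi\bar\pi$. This is impossible because $p$ splits completely in $K$. So $(\pi,\rho)$ is the prime of degree one above $\pi$ at which $\sqrt q\equiv iX/Y$. The left side in Theorem 3.1 is therefore congruent to $(iX/Y)^{(p-1)/n}$, and $(iX/Y)^2\equiv q$. ∎

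**Remark 3.1.** Theorem 3.1 also reaches primes that have no such representation. Let $q$ be squarefree, and fix representatives $\mathfrak M$ of the ideal classes of $L$, prime to $2q$. Given a prime $\mathfrak P\nmid2q$ of $L$, write $\mathfrak P\mathfrak M=(\eta)$. Let $\pi$ and $\rho$ be the norms of $\eta$ to $K$ and to $F[\sqrt{-q}]$. Then $\pi/\bar\rho=\eta/\bar\eta$, so the theorem applies to $\mathfrak N=\mathfrak P\mathfrak M$. It gives $(\sqrt q/\mathfrak P)_n$ for every $\mathfrak P$ once the finitely many constants $(\sqrt q/\mathfrak M)_n$ have been computed.

## 4. The octic law without the coprimality condition

For $n=4$ we have $F=\mathbb Q$, and $\{\frac z\ell\}_4\equiv z^{(\ell^*-1)/4}\pmod\ell$ for an odd prime $\ell$.

**Theorem 4.1.** *Let $q$ be odd, and let $p\nmid q$ be a prime with $p=c^2+d^2=x^2+qy^2$, where $c,d,x,y\in\mathbb Z$ and $p\equiv c\equiv1\pmod4$. Suppose that $\{\frac{(c+di)/x}q\}_4=i^m$. Then, modulo $p$,*
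$$\Big(\frac{dx}{cy}\Big)^{\frac{p-1}4}\equiv\begin{cases}(\frac2q)^{\frac{x-1}2}(-1)^{\frac{d-xy}4}(d/c)^m&\text{if }q\equiv1\pmod4\text{ and }2\nmid x,\\[3pt](\frac2q)^{\frac{x-1}2}(d/c)^{m+\frac{xy}2}&\text{if }q\equiv3\pmod4,\\[3pt](\frac2{1+x+dy})\,(d/c)^m&\text{if }2\mid x.\end{cases}$$
*The left side is congruent to $q^{[p/8]}$ if $p\equiv1\pmod8$, and to $q^{[p/8]}\frac{dx}{cy}$ if $p\equiv5\pmod8$.*

Proof. Take $\pi=c+di$ and $\rho=x+y\sqrt{-q}$, so that $i\equiv d/c\pmod\pi$. As in Section 3, the left side is congruent to $i^mE^{-1}$, where $E=\Theta(\pi/\bar\rho)$.

Let $x$ be odd. Changing the signs of both $x$ and $y$ multiplies $i^m$ by $\{\frac{-1}q\}_4=(\frac2q)$. So we may assume $x\equiv1\pmod4$. Then $s=(c+x)/2$ is odd and $d\equiv y\pmod4$. Put $\beta=(\pi+\rho)/2$, so that $E=(\sqrt q,\beta)_L$ and $\beta\beta^\tau=s\pi$.

If $q\equiv1\pmod4$, then $\beta=s+(\frac{d-y}2+y\vartheta)i$. Lemma 2.6 gives $E=(-1)^{(d-y)/4}$.

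If $q\equiv3\pmod4$, then $\beta=s-\frac y2+y\vartheta+\frac d2i$. By (2.2),
$$E=\psi_4(\beta)\,i^{(s^2p-1)/4}=\psi_4(\beta)\Big(\frac2{sc}\Big)i^{d^2/4},\qquad sc=s^2+\frac{qy^2-d^2}4 .$$

- If $4\mid d$, then $\psi_4(\beta)=(-1)^{d/4}$ and $sc\equiv1+d+y\pmod8$. So $E=(-1)^{y/4}$.
- If $4\nmid d$, then $sc\equiv q\pmod8$, and so $s\equiv3\pmod4$. Now $-i\beta\in1+2O$ and $\psi_4(i)=(q,i)_K=(\frac2q)$. So $E=(-1)^{(s-y/2)/2}\,i$.

In both cases $E=i^{-y/2}$.

Finally let $x$ be even, so that $q\equiv1\pmod4$. Choose $x'\in1+4\mathbb Z_2$ with $x'^2=p-qd^2$, and put $\rho'=x'+d\sqrt{-q}$. The computation for odd $x$ was purely 2-adic, so it gives $\Theta(\pi/\bar\rho')=1$. Hence $E=\Theta(\rho/\rho')=(\sqrt q,\eta)_L$ with $\eta=1+\rho/\rho'$. We have $\eta\bar\eta=2w$, where
$$w=1+(xx'+qdy)/p\equiv1+x+dy\pmod8.$$
By Lemma 2.1(i), $(\sqrt{-q},\eta)_L=1$. Therefore $E=(-i,2w)_K=(\frac2w)$. ∎

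**Corollary 4.1.** *Theorems 4.1–4.5 and Corollaries 4.1–4.5 of* [S2] *hold without $(*)$.*

Proof. In [S2] the odd parts of $d$ and $y$ are $\equiv1\pmod4$. Under this normalization:

- If $x$ is odd and $p\equiv5\pmod8$, then $(-1)^{(d-xy)/4}$ and $(d/c)^{xy/2-1}$ are both congruent to $(-1)^{(x-1)/2}$.
- If $x$ is even, then $(\frac2{1+x+dy})$ equals $(-1)^{d/4+[(x+2)/4]}$ for $p\equiv1\pmod8$, and $-(-1)^{[x/4]}$ for $p\equiv5\pmod8$.

For prime $q$, our $m$ is the exponent $m$ of [S2, Theorems 4.1 and 4.3]. These substitutions turn Theorem 4.1 into those two statements.

If $q=a^2+b^2$ with $2\mid a$ and $(a,b)=1$, then
$$i^m=\Big(\frac{(c+di)/x}{b+ai}\Big)_4=\Big(\frac a{b+ai}\Big)_4\Big(\frac{(ac+bd)/x}{b+ai}\Big)_4^{-1}.$$
By [S2, Lemma 2.6], the first factor on the right is $1$ if $4\mid a$, and $(-1)^{(b-1)/2}i$ otherwise. This gives [S2, Theorem 4.5]. The remaining statements are deduced in [S2] from these three, with no further use of $(*)$. ∎

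**Remark 4.1.** Sections 5 and 6 of [S2], on quadratic irrationals and Lucas sequences, use $(*)$ only through Theorem 4.5 there. So they also hold without it. For [S2, Theorem 6.1] this was already shown by Beli [B].

## 5. A reciprocity law for sixteenth power residues

In this section $n=8$, so that $F=\mathbb Q(\sqrt2)$ and $\sqrt{-2}=\zeta+\zeta^3$.

**Theorem 5.1.** *Let $q\equiv\pm1\pmod8$ and $p$ be primes with*
$$p=c^2+d^2=e^2+2f^2=x^2+qy^2=u^2+2qv^2$$
*in integers, $c$ being odd. Choose the signs so that*
$$c\equiv e\equiv u\equiv1\pmod4,\qquad x\equiv u\pmod q,\qquad cfyu\equiv dexv\pmod p,$$
*and put $J=-ce/(f(c+d))$. Then there is an integer $m$ with*
$$\Big((-1)^y\frac{(e+f\sqrt{-2})^2}{x(c+di)}\Big)^{\frac{q^*-1}8}\equiv\zeta^m\pmod q,$$
*and we have*
$$\Big(\frac{dx}{cy}\Big)^{\frac{p-1}8}\equiv\begin{cases}J^{\,m-\frac{xy}2}\pmod p&\text{if }q\equiv7\pmod8,\\[3pt](-1)^{\frac{d-(-1)^yxy}8+\frac{f-v}4}J^m\pmod p&\text{if }q\equiv1\pmod8.\end{cases}$$
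*The left side is congruent to $q^{[p/16]}$ if $p\equiv1\pmod{16}$, and to $q^{[p/16]}\frac{dx}{cy}$ if $p\equiv9\pmod{16}$.*

Proof. The representations force $p\equiv1\pmod8$, $4\mid d$, $2\mid f$, $2\mid v$ and $4\mid xy$. If $q\equiv7\pmod8$, they also force $x$ to be odd. Put
$$\alpha_1=c+di,\quad\alpha_2=e+f\sqrt{-2},\quad\alpha_3=x+y\sqrt{-q},\quad\alpha_4=u+v\sqrt{-2}\sqrt q .$$
Let $\mathfrak P$ be the prime of $L$ above $p$ at which $\zeta\equiv J$ and $\sqrt q\equiv dx/(cy)$. By the choice of signs it contains every $\alpha_j$. We compute $(\sqrt q/\mathfrak P)_8$ by Lemma 2.2.

*Step 1: a generator of $\mathfrak P/\bar{\mathfrak P}$.* Put $\beta_1=\alpha_1+\alpha_2\in K$ and $\beta_2=\alpha_3+\alpha_4\in F(\sqrt{-q})$. Let $\mathfrak p_1,\mathfrak p_2$ be the primes below $\mathfrak P$ in these two fields. The quotients $\beta_1/\bar\beta_1=\alpha_1\alpha_2/p$ and $\beta_2/\bar\beta_2=\alpha_3\alpha_4/p$ generate $\mathfrak p_1/\bar{\mathfrak p}_1$ and $\mathfrak p_2/\bar{\mathfrak p}_2$. So each ideal $(\beta_j)\mathfrak p_j^{-1}$ is bar-invariant. Also $\beta_2\equiv2x\pmod{\sqrt q}$ is prime to $q$. Hence both ideals come from $F$, apart from primes above $2$.

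It follows that $\Delta=\beta_1\bar\beta_1\beta_2\bar\beta_2\in F$ has even order at every odd prime. Its norm is $16(c+e)^2(x+u)^2p^2$, so its order at $\sqrt2$ is even too. It is totally positive. Since $\mathbb Z[\sqrt2]$ is a principal ideal domain whose totally positive units are squares, $\Delta=\mu^2$ with $\mu\in F$. Put $z=\beta_1\beta_2/\mu$. Then
$$z\bar z=1,\qquad z^2=\alpha_1\alpha_2\alpha_3\alpha_4/p^2,\qquad zz^\tau=\alpha_1\alpha_2/p.\tag{5.1}$$
Each automorphism of $L$ other than the identity and the bar fixes exactly two of the $\alpha_j$. Therefore $(z)=\mathfrak P/\bar{\mathfrak P}$.

*Step 2: a 2-adic factorization.* Let $w=a+b\sqrt{-k}$ have norm $1$, with $a,b\in\mathbb Z_2$ and $a\neq-1$. Put $\xi(w)=(1+w)/2$ and $\delta(w)=(1+a)/2$. Then $w=\xi/\bar\xi$, $\xi\bar\xi=\delta$ and $\delta(1-\delta)=kb^2/4$. In particular,
$$a\equiv1\pmod4\ \Longrightarrow\ \delta(w)\text{ is odd and }\delta(w)\equiv1+kb^2/4\pmod8.\tag{5.2}$$

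Choose $s\in1+4\mathbb Z_2$ with $s^2=p$, and put $\xi_j=\xi(\alpha_j/s)$ and $\delta_j=\delta(\alpha_j/s)$. Then $\delta_1,\delta_2,\delta_4$ are odd. The order of $\delta_3$ is even if $x$ is odd, and is $-1$ if $x$ is even.

The quotients $\beta_1/(\xi_1\xi_2)$ and $\beta_2/(\xi_3\xi_4)$ are bar-invariant, so they lie in $\hat F$. Thus
$$z=\xi_1\xi_2\xi_3\xi_4/\nu,\qquad\nu\in\hat F,\qquad\nu^2=\delta_1\delta_2\delta_3\delta_4\in\mathbb Q_2.$$
Comparing orders shows that $\nu\in\mathbb Q_2$ for even $y$, and $\nu\in\sqrt2\,\mathbb Q_2$ for odd $y$. Let $\sigma$ send $\zeta$ to $\zeta^3$ and fix $\sqrt q$. It fixes $\alpha_2,\alpha_4$, conjugates $\alpha_1,\alpha_3$, and sends $\sqrt2$ to $-\sqrt2$. Consequently
$$z\,\sigma(z)=(-1)^y\alpha_2\alpha_4/p.\tag{5.3}$$

Furthermore $\xi_1\equiv1\pmod 2$. Since $\sqrt{-2}\equiv\sqrt2\pmod2$, the element $\xi_2$ is congruent modulo $2$ to a unit of $\hat F$. Let $r$ be as in the proof of Theorem 3.1. Lemmas 2.1(i) and 2.4 give
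$$(r,a\xi_1\xi_2)_K=1\qquad(a\in\hat F^\times).\tag{5.4}$$

*Step 3: the factor at $q$.* Take $z_0=2x\beta_1/\mu$. In $F$ we have $(q)=\mathfrak l\cdot\sigma\mathfrak l$, and $\{\frac{z_0}{\sigma\mathfrak l}\}_8=\{\frac{\sigma z_0}{\mathfrak l}\}_8^3$. Hence
$$\Big\{\frac{z_0}q\Big\}_8\equiv\big(z_0\,\sigma(z_0)^3\big)^{(q^*-1)/8}$$
modulo either choice of $\mathfrak l$, and so modulo $q$. By (5.1) and (5.3),
$$z\,\sigma(z)^3=(-1)^y\,\frac{\bar\alpha_1\alpha_2^2\bar\alpha_3\alpha_4^2}{p^3}\equiv(-1)^y\frac{\alpha_2^2}{x\alpha_1}\pmod{\sqrt q}.$$
So $m$ exists, and $\{\frac{z_0}q\}_8=\zeta^m$.

*Step 4: the factor at $2$ for $q\equiv7\pmod8$.* Formula (3.3) applies to $z$. Since $z_+\in\xi_1\xi_2\hat F^\times$, its first factor is $1$ by (5.4). By (5.1), $N_0(z_+)^2=((x+ry)/s)^4$. As $N_0(z_+)\equiv1\pmod8$, we get $N_0(z_+)=(x+ry)/(x-ry)$. Now (3.4) gives $\Theta(z)=i^{xy/4}=\zeta^{xy/2}$, as required.

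*Step 5: the factor at $2$ for $q\equiv1\pmod8$.* Write $z=\beta/\bar\beta$. The last equation of (5.1) shows that $\beta_+\beta_-\in\xi_1\xi_2\hat F^\times$. By (3.5) and (5.4), $\Theta(z)=\theta(z_-)$, where $\theta$ is the character defined by $\theta(\eta/\bar\eta)=(-1,\eta)_K$ for $\eta\in\hat K^\times$. By (2.2), $\theta(\zeta)=(-1,1+\zeta)_K=1$.

Choose $j$ so that $a_1\equiv1\pmod4$ in
$$w_1=\frac{i^j(c+di)(x-ryi)}p=a_1+b_1i,\qquad w_2=\frac{(e+f\sqrt{-2})(u-rv\sqrt{-2})}p=a_2+b_2\sqrt{-2}.$$
Then $a_2\equiv1\pmod4$, $4\mid b_1$, $2\mid b_2$, and $(\zeta^jz_-)^2=w_1w_2$. So $\xi(w_1)\xi(w_2)/(\zeta^jz_-)$ lies in $\hat F$. By (5.2) its square is
$$\delta(w_1)\delta(w_2)\equiv5^{b_1/4}3^{b_2/2}\pmod8.$$
A unit of $\mathbb Z_2$ that is a square in $\mathbb Q_2(\sqrt2)$ is $\equiv1\pmod8$. Hence $8\mid b_1$, $4\mid b_2$, and each $\delta(w_k)$ has a square root $t_k\in1+4\mathbb Z_2$.

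The elements
$$h_k=\frac{\xi(w_k)}{t_k}=t_k+\frac{b_k}{2t_k}\sqrt{-k}\qquad(k=1,2)$$
have norm $1$ and satisfy $h_k^2=w_k$. Thus $z_-=\pm\zeta^{-j}h_1h_2$. By (2.2), $\theta(h_k)=(\frac2{\delta(h_k)})$, and (5.2) gives
$$\Theta(z)=(-1)^{b_1/8+b_2/4}.$$

It remains to identify the exponents. We have $pb_2=fu-erv\equiv f-v\pmod8$. For odd $x$ we have $\pm pxb_1=x(dx-cry)\equiv d-xy\pmod{16}$. For even $x$ we have $\pm pyb_1=y(cx+dry)\equiv d+xy\pmod{16}$. Lemma 2.2 now gives the theorem. ∎

Suppose that $p\equiv1\pmod{16}$ and $q\equiv7\pmod8$. Replacing $(y,v)$ by $(-y,-v)$ shows that $J^{xy}\equiv1\pmod p$, so $8\mid y$. This proves (1.3).

**Corollary 5.1.** *Let $p\equiv1\pmod{16}$ be a prime with $p=c^2+d^2=e^2+2f^2=x^2+7y^2=u^2+14v^2$ and $c\equiv u\equiv1\pmod4$. Then $7$ is a sixteenth power modulo $p$ if and only if*
$$7\mid d,\qquad 7\mid ef\qquad\text{and}\qquad cu\equiv(-1)^{y/8}(e^2-2f^2)\pmod7 .$$

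Proof. The stated conditions do not depend on the signs of $e,x,v$, so we may normalize them as in Theorem 5.1. By (1.3), $7$ is a sixteenth power exactly when $u(c+di)\equiv(-1)^{y/8}(e+f\sqrt{-2})^2\pmod7$. Now compare the coefficients of $1$, $i$ and $\sqrt{-2}$. ∎

For instance, the prime
$$1409=25^2+28^2=21^2+2\cdot22^2=31^2+7\cdot8^2=(-3)^2+14\cdot10^2$$
meets these conditions, and indeed $7^{88}\equiv1\pmod{1409}$.

For $q=17$ and $p=593$, take $(c,d,e,f,x,y,u,v)=(-23,8,9,16,-24,1,-7,4)$. Then $m=5$ and $J\equiv392$, so Theorem 5.1 gives $17^{37}\equiv-J^5\equiv392\pmod{593}$.

**Remark 5.1.** The restriction on $q$ in Theorem 5.1 cannot be avoided. Congruence conditions on representations by integral binary forms describe Frobenius elements in a compositum of ray class fields of quadratic fields. In such a field, the 2-part of the ramification index of an odd prime $q$ divides $q^2-1$. So the field cannot contain $q^{1/16}$ when $q\equiv\pm3\pmod8$. For these $q$ the sixteenth power character is given by Theorem 3.1(iii), with forms over $\mathbb Z[\sqrt2]$.
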